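\documentclass[reqno,11pt]{amsart}
\usepackage{bm,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bA}{\mathbf A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcS}{\mathcal S}
\newcommand{\bsl}{\backslash}
\newcommand{\mb}{\boldsymbol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Independence of neighboring Farey points]{Independence of neighboring Farey points on horospheres and applications to Frobenius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

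\begin{document}

\begin{abstract}
For $n\geq2$, a Farey point $\mb p/q$ on an expanding horosphere determines a lattice in $\SL(n,\Z)\bsl\SL(n,\R)$, from which one can read the Frobenius number of $(\mb p,q)$. We prove that the lattices of any finite collection of neighbors $(\mb p,q)+\mb b_1,\ldots,(\mb p,q)+\mb b_k$ become independent and Haar distributed when $\mb p$ is random and $q\to\infty$. The error term saves a power of $q$, the neighbors may have different denominators, and no average over $q$ is taken. Hence the normalized Frobenius number converges locally to an independent, identically distributed random field. We deduce that Marklof's limit law already holds in almost all cubes whose side tends to infinity, however slowly, which addresses Arnold's question about local averages. We also show that the law holds on every deterministic set of positive density, and on every product of arbitrary sets that contains at least $T^{n+1-\delta}$ primitive vectors of height at most $T$. In particular, it holds for the Frobenius numbers of primes.
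\end{abstract}

\maketitle

\section{Introduction}

The Frobenius number $F(\mb a)$ of a vector $\mb a$ of $n+1\geq3$ coprime positive integers is the largest integer that is not a non-negative integer combination of its entries. It changes erratically with $\mb a$, and Arnold \cite{A1,A2} proposed to study it by averaging over neighborhoods of $\mb a$ that are small compared to $\mb a$. Following work of Bourgain and Sinai \cite{BS} and Shchur, Sinai, and Ustinov \cite{SSU}, Marklof \cite{M} proved that $F(\mb a)/(a_1\cdots a_{n+1})^{1/n}$ has a limiting distribution when $\mb a$ ranges over large dilates of a fixed domain. His proof rests on the equidistribution of Farey points on expanding horospheres. Li \cite{L} supplied an error term. The average over the last coordinate was removed by Ustinov \cite{U} for $n=2$, and the corresponding equidistribution theorem in all dimensions is due to Einsiedler, Mozes, Shah, and Shapira \cite{EMSS}; see \cite{EHL} for an effective version. Heersink \cite{H} lifted the equidistribution of Farey points to finite covers, and showed that Marklof's law persists when $\mb a$ is confined to orbits of a finite index subgroup of $\SL(n+1,\Z)$.

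These results treat one Frobenius number at a time. They do not say how $F(\mb a)$ is related to $F(\mb a+\mb b)$ for a small vector $\mb b$, and so they do not describe averages over arbitrarily small neighborhoods. They also leave open how far the restriction to subsets in \cite{H} can be taken, and in particular whether the law holds when the entries of $\mb a$ are prime.

In this paper we answer these questions by proving that the Frobenius numbers of neighboring vectors are asymptotically independent, to all orders and with a power saving. The statement has the form of Chowla's conjecture for the Liouville function, and it has similar consequences: self-averaging in almost all short boxes, and orthogonality to deterministic sequences. The power saving also lets us restrict the entries of $\mb a$ to arbitrary sets whose density is a small negative power of their size.

The proof uses two symmetries of the lattice attached to $(\mb p,q)$. First, the lattice is unchanged when $\mb p$ is multiplied by a unit modulo $q$. For shifts along one coordinate line, this turns a correlation with fixed shifts into an average over arithmetic progressions with a free common difference. We bound that average with Gowers' Cauchy--Schwarz argument \cite{G}, and then combine equidistribution with mixing in the manner of Venkatesh \cite{V}. (Dilations are also used to free a fixed shift in Tao's work \cite{T} on Chowla's conjecture.) Second, an integral shear moves the lattices on one line along unipotent orbits, which have polynomial complexity. The same shear slides each parallel line along itself, and so produces independent samples from it. Sequences of these two kinds cannot correlate. This step is a quantitative form of Furstenberg's disjointness of zero entropy and Bernoulli systems \cite{F}, and it is what allows us to compare different denominators.

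Section \ref{Sec:Results} fixes notation and states the results on Frobenius numbers. Section \ref{Sec:Equid} contains the joint equidistribution theorem on which they rest. We derive independence and local averaging in Section \ref{Sec:Local}, and treat product sets and primes in Section \ref{Sec:Products}.

\section{Farey points, lattices, and Frobenius numbers}\label{Sec:Results}

Throughout, $n\geq2$, vectors are rows, and $\hat\Z^{n+1}$ is the set of primitive vectors in $\Z^{n+1}$. A \emph{box} is the set of integer points in a product of intervals, and sums over intervals or boxes run over integer points. Let $G_0=\SL(n,\R)$ and $\Gamma_0=\SL(n,\Z)$. We view $X=\Gamma_0\bsl G_0$ as the space of lattices of covolume $1$ in $\R^n$, with Haar probability measure $\mu_0$. For $\mb a=(\mb p,q)\in\Z^n\times\N$, let $L(\mb a)\in X$ be the lattice
\[
\{\mb x\in\Z^n:\mb x\cdot\mb p\equiv0\pmod q\}
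\]
rescaled to covolume $1$. If $\mb a$ is primitive, then $L(\mb a)$ is dual to $q^{1/n}(\Z^n+\Z\mb p/q)$. The latter is the $\Gamma_0\bsl G_0$-component of the Farey point $\mb p/q$ when it is embedded on an expanding horosphere as in \cite{M,H}.

For primitive $\mb a\in\N^{n+1}$, define the normalized Frobenius number
\[
f(\mb a)=\frac{F(\mb a)+a_1+\cdots+a_{n+1}}{(a_1\cdots a_{n+1})^{1/n}},
\]
where $F(\mb a)=-1$ if some entry is $1$. Extend $f$ to all of $\N^{n+1}$ by $f(e\mb a)=f(\mb a)$ for $e\in\N$. Let $\Sigma=\{\mb x\in\R_{\geq0}^n:x_1+\cdots+x_n\leq1\}$, and for $x\in X$ let $\rho(x)=\inf\{t>0:x+t\Sigma=\R^n\}$. Kannan's formula \cite{K} (see also \cite{M}) states that
\begin{equation}\label{Eq:Kannan}
f(\mb p,q)=\rho\big(L(\mb p,q)m(\mb p)\big),\qquad m(\mb p)=(p_1\cdots p_n)^{-1/n}\diag(p_1,\ldots,p_n).
\end{equation}
Both sides are unchanged when $(\mb p,q)$ is multiplied by $e$, so \eqref{Eq:Kannan} holds on all of $\N^{n+1}$. The limit law of \cite{M} is
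\[
\Psi(R)=\mu_0(\{x\in X:\rho(x)>R\}),
\]
and it is shown there that $\Psi$ is continuous. For bounded measurable $\psi:\R\to\R$, write $\langle\psi\rangle=\int_X\psi(\log\rho)\,d\mu_0$. Our main result on Frobenius numbers is the following.

\begin{theorem}\label{T:Indep}
For each $k\geq1$ there are $C,\delta>0$, depending only on $n$ and $k$, with the following property. Let $q$ and $K$ be integers with $2\leq K\leq q/2$, and let $\mb b_1,\ldots,\mb b_k\in\{0,\ldots,K\}^{n+1}$ be distinct. Let $\psi_1,\ldots,\psi_k:\R\to[-1,1]$ be $K$-Lipschitz, and let $\mcB\subseteq[1,Kq]^n$ be a box. Then
\begin{equation}\label{Eq:Indep}
\Bigg|\sum_{\mb p\in\mcB}\prod_{j=1}^k\psi_j\big(\log f((\mb p,q)+\mb b_j)\big)-\#\mcB\prod_{j=1}^k\langle\psi_j\rangle\Bigg|\leq CK^Cq^{n-\delta}.
\end{equation}
In particular, fix distinct $\mb b_1,\ldots,\mb b_k\in\Z_{\geq0}^{n+1}$, numbers $R_1,\ldots,R_k\geq0$, and a bounded set $\mcD\subseteq\R_{\geq0}^{n+1}$ whose boundary has Lebesgue measure zero. Then
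\begin{equation}\label{Eq:Limit}
\lim_{T\to\infty}\frac{\#\{\mb a\in\N^{n+1}\cap T\mcD:f(\mb a+\mb b_j)>R_j\text{ for all }j\}}{T^{n+1}}=\operatorname{vol}(\mcD)\prod_{j=1}^k\Psi(R_j).
\end{equation}
\end{theorem}

The case $k=1$ of \eqref{Eq:Limit} is Marklof's law. As far as we know, the case $k=2$ is new in every dimension and for every choice of shifts.

We next consider local averages and restricted sets. For $\bA\subseteq\N^{n+1}$, let $N_\bA(r)$ be the number of distinct patterns $(\bA-\mb a)\cap[0,r)^{n+1}$ with $\mb a\in\N^{n+1}$. Say that $\bA$ has \emph{zero entropy} if $\log N_\bA(r)=o(r^{n+1})$. Call $\bA$ \emph{deterministic} if for every $\epsilon>0$ there is a set $\bA'$ of zero entropy with
\begin{equation}\label{Eq:Det}
\limsup_{T\to\infty}T^{-(n+1)}\#\big((\bA\triangle\bA')\cap[1,T]^{n+1}\big)\leq\epsilon.
\end{equation}
Periodic sets and Bohr sets have zero entropy. The primitive vectors form a deterministic set, since they are approximated by the periodic sets of vectors with no common prime factor below a given bound. The class of deterministic sets is closed under translations and finite intersections.

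\begin{theorem}\label{T:Local}
Let $\bA\subseteq\N^{n+1}$ be deterministic, and fix $\mb b_j$ and $R_j$ as in \eqref{Eq:Limit}. Put $\chi(\mb c)=1$ if $f(\mb c+\mb b_j)>R_j$ for all $j$, and $\chi(\mb c)=0$ otherwise. Let $g=\chi-\prod_j\Psi(R_j)$. If $r=r(T)\leq T$ is any sequence of integers tending to infinity, then
\begin{equation}\label{Eq:Local}
\lim_{T\to\infty}\frac1{T^{n+1}}\sum_{\mb a\in[1,T]^{n+1}}\Bigg|\frac1{r^{n+1}}\sum_{\mb c\in\bA\cap(\mb a+[0,r)^{n+1})}g(\mb c)\Bigg|=0.
\end{equation}
Moreover, $\sum_{\mb c\in\bA\cap T\mcD}g(\mb c)=o(T^{n+1})$ for every $\mcD$ as in Theorem \ref{T:Indep}.
\end{theorem}

For example, the independence in \eqref{Eq:Limit} survives conditioning on all the vectors $\mb a+\mb b_j$ being primitive, provided that this event has positive density. By the congruence subgroup property, the sets considered in \cite{H} are intersections of $\hat\Z^{n+1}$ with periodic sets when $n\geq2$. So Theorem \ref{T:Local} with $k=1$ recovers Heersink's result that they obey Marklof's law.

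Our third result requires no structure of the individual sets, and allows them to have density zero.

\begin{theorem}\label{T:Product}
There is $\delta>0$, depending only on $n$, with the following property. For each $T\in\N$, let $A_1,\ldots,A_{n+1}$ be arbitrary subsets of $\{1,\ldots,T\}$, and let $\bA_T=\hat\Z^{n+1}\cap(A_1\times\cdots\times A_{n+1})$. Suppose that for all large $T$, either
\begin{enumerate}[(i)]
\item $\#\bA_T\geq T^{n+1-\delta}$, or
\item $A_{n+1}=\{T\}$ and $\#\bA_T\geq T^{n-\delta}$.
\end{enumerate}
Then for every $R\geq0$,
\[
\lim_{T\to\infty}\frac1{\#\bA_T}\#\left\{\mb a\in\bA_T:\frac{F(\mb a)}{(a_1\cdots a_{n+1})^{1/n}}>R\right\}=\Psi(R).
\]
\end{theorem}

We single out three consequences.

\begin{corollary}\label{C:1}
\
\begin{enumerate}[(a)]
\item Let $\pi(T)$ be the number of primes up to $T$. For every $R\geq0$,
\[
\lim_{T\to\infty}\frac1{\pi(T)^{n+1}}\#\left\{\mb a\in[1,T]^{n+1}:a_1,\ldots,a_{n+1}\text{ distinct primes},\ \frac{F(\mb a)}{(a_1\cdots a_{n+1})^{1/n}}>R\right\}=\Psi(R).
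\]
\item Let $r=r(T)\leq T$ tend to infinity, and fix $R\geq0$. For all but $o(T^{n+1})$ vectors $\mb a\in[1,T]^{n+1}$, the proportion of the primitive vectors $\mb c\in\mb a+[0,r)^{n+1}$ that satisfy $f(\mb c)>R$ is $\Psi(R)+o(1)$.
\item Let $\psi:\R\to[-1,1]$ be Lipschitz with $\langle\psi\rangle=0$. Let $r=r(q)\to\infty$ with $r=q^{o(1)}$, and let $\mb p$ be uniformly distributed in the box $[1,q]^n$. As $q\to\infty$, the random variable
\[
r^{-(n+1)/2}\sum_{\mb b\in[0,r)^{n+1}}\psi\big(\log f((\mb p,q)+\mb b)\big)
\]
converges in distribution to a centered normal variable of variance $\langle\psi^2\rangle$.
\end{enumerate}
\end{corollary}

\begin{remark}
The exceptional set in (b) is necessary. Suppose that $\mb c$ is primitive, with entries in $[T,T+r]$ and $r\leq T/4$. A sum of $l$ entries lies in $[lT,l(T+r)]$, so $(l+1)T-1$ is not representable if $lr<T-1$. Thus $F(\mb c)\gg T^2/r$ and $f(\mb c)\gg T^{1-1/n}/r$. Hence Marklof's law fails on this cube whenever $r=o(T^{1-1/n})$. The same example shows that case (i) of Theorem \ref{T:Product} is false for $\delta>1+1/n$. Our exponents $\delta$ are small, and we have not tried to optimize them.
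\end{remark}

\begin{remark}
For $n=2$, the lattices $L(p,1,q)$ form a discrete closed horocycle on the modular surface, and Blomer and Michel \cite{BM} proved joint equidistribution for shifted pairs of such horocycles. Bj\"orklund and Gorodnik \cite{BG} proved multiple equidistribution for translates of a horosphere by well separated diagonal elements. In our setting the denominators $q$ and $q+1$ correspond to almost the same diagonal element. Aggarwal, Ghosh, and Marklof \cite{AGM} study the fine-scale statistics of rational points with denominators in a short interval. This concerns points $\mb p/q$ that are close in $\R^n$, whereas we compare vectors $(\mb p,q)$ that are close in $\Z^{n+1}$.
\end{remark}

\section{Joint equidistribution in $\Gamma_0\bsl G_0$}\label{Sec:Equid}

Fix a left invariant Riemannian metric on $G_0$, and give $X$ the quotient metric. Then $\dist(x,xg)\leq\dist(I,g)$, and $x\mapsto xg$ is Lipschitz with constant $O(\|g\|\|g^{-1}\|)$. By a \emph{$K$-test function} we mean a $K$-Lipschitz function $X\to[-1,1]$. All the results of Section \ref{Sec:Results} follow from the next theorem.

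\begin{theorem}\label{T:Equid}
For each $k\geq1$ there are $C,\delta>0$, depending only on $n$ and $k$, with the following property. Let $q$ and $K$ be integers with $2\leq K\leq q/2$, and let $\mb b_1,\ldots,\mb b_k\in\Z^{n+1}\cap[-K,K]^{n+1}$ be distinct. Let $\Phi_1,\ldots,\Phi_k$ be $K$-test functions, and let $\mcB\subseteq[-Kq,Kq]^n$ be a box. Then
\[
\Bigg|\sum_{\mb p\in\mcB}\prod_{j=1}^k\Phi_j\big(L((\mb p,q)+\mb b_j)\big)-\#\mcB\prod_{j=1}^k\int_X\Phi_j\,d\mu_0\Bigg|\leq CK^Cq^{n-\delta}.
\]
\end{theorem}

From now on, implied constants and exponents written $O(1)$ depend only on $n$ and $k$, unless we say otherwise. The letter $\delta$ denotes a constant in $(0,1)$ with the same dependence, which may decrease from one estimate to the next. The symbol $\E$ denotes the average over a finite set.

We begin with the two symmetries. Directly from the definition,
\begin{equation}\label{Eq:Dilation}
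L(t\mb p,q)=L(\mb p,q)\qquad\text{if }\gcd(t,q)=1.
\end{equation}
For $\mb a\in\Z^{n+1}$ write $\bar{\mb a}=(a_2,\ldots,a_{n+1})$, and let $\mb e_1,\mb e_2,\ldots$ be the standard basis vectors. For $\mb\xi=(\xi_2,\ldots,\xi_{n+1})\in\Z^n$, define a shear $\sigma_{\mb\xi}$ of $\Z^{n+1}$ and a unipotent matrix $u(\mb\xi)\in\Gamma_0$ by
\[
\sigma_{\mb\xi}\mb a=\mb a+(\mb\xi\cdot\bar{\mb a})\mb e_1,\qquad \mb x\,u(\mb\xi)=\mb x-x_1(0,\xi_2,\ldots,\xi_n).
\]
If $\mb a=(\mb p,q)$ and $\sigma_{\mb\xi}\mb a=(\mb p',q)$, then $(\mb x\,u(\mb\xi))\cdot\mb p'=\mb x\cdot\mb p+x_1\xi_{n+1}q$. Hence $L(\sigma_{\mb\xi}\mb a)=L(\mb a)u(\mb\xi)$. Applying this to the vector $\mb a+\mb b-(\mb\xi\cdot\bar{\mb b})\mb e_1$ gives
\begin{equation}\label{Eq:Shear}
L(\sigma_{\mb\xi}\mb a+\mb b)=L\big(\mb a+\mb b-(\mb\xi\cdot\bar{\mb b})\mb e_1\big)u(\mb\xi)
\end{equation}
whenever $\mb a$ and $\mb a+\mb b$ have positive last coordinates. We abbreviate $u=u(1,0,\ldots,0)$.

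The next lemma collects the standard facts about $X$ that we need. Let $\ell(x)$ be the length of a shortest nonzero vector of $x$, and let $X_M=\{x\in X:\ell(x)\geq1/M\}$.

\begin{lemma}\label{L:Inputs}
Let $\Phi$ be a $K$-test function, where $K\geq1$, and let $M\geq2$.
\begin{enumerate}[(a)]
\item For $q\in\N$, we have $\E_{\mb p\bmod q}\Phi(L(\mb p,q))=\int_X\Phi\,d\mu_0+O(Kq^{-\delta})$.
\item For $h\in\Z$, we have $\int_X\Phi(xu^h)\Phi(x)\,d\mu_0(x)=\big(\int_X\Phi\,d\mu_0\big)^2+O(K(1+|h|)^{-\delta})$.
\item The proportion of $\mb p\bmod q$ with $L(\mb p,q)\notin X_M$ is $O(M^{-1}+q^{-\delta})$. For $0<\epsilon<1$, the set $X_M$ is covered by $(M/\epsilon)^{O(1)}$ balls of radius $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T_q\Phi(x)$ be the average of $\Phi$ over the sublattices of $x$ with quotient $\Z/q\Z$, rescaled to covolume $1$. The average of $\Phi(L(\mb p,q))$ over those $\mb p$ with $\gcd(\mb p,q)=1$ is $T_q\Phi(\Z^n)$. By the bounds of Clozel, Oh, and Ullmo \cite{COU} for Hecke operators,
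\[
\Big\|T_q\Phi-\int_X\Phi\,d\mu_0\Big\|_2\ll q^{-\delta_0}\|\Phi\|_2
\]
for some $\delta_0>0$. The operator $T_q$ commutes with right translations, so $|T_q\Phi(xg)-T_q\Phi(x)|\leq K\dist(I,g)$. Averaging over a ball of radius $\epsilon$ about $\Z^n$ gives
\[
T_q\Phi(\Z^n)-\int_X\Phi\,d\mu_0\ll K\epsilon+\epsilon^{-n^2/2}q^{-\delta_0}.
\]
This is $O(Kq^{-\delta})$ when $\epsilon$ is a suitable power of $q$. The classes with $\gcd(\mb p,q)=e$ have proportion at most $e^{-n}$, and satisfy $L(\mb p,q)=L(\mb p/e,q/e)$. Since $\sum_{e\mid q}e^{-n}(q/e)^{-\delta}\ll q^{-\delta}$, part (a) follows.

(b) For smooth $\Phi$, the decay of matrix coefficients on $L^2(X)$ \cite[\S2.4]{KM} bounds the error by $O(\|\Phi\|_{2,l}^2(1+|h|)^{-\delta_0})$ for some $\delta_0>0$. Here $\|\cdot\|_{2,l}$ is the $L^2$-Sobolev norm of some fixed order $l$. Convolving a $K$-test function with a bump function of width $\epsilon$ changes it by $O(K\epsilon)$, and produces a function of Sobolev norm $O(\epsilon^{-l})$. Take $\epsilon$ to be a small negative power of $1+|h|$.

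(c) The function $\log\ell$ is $O(1)$-Lipschitz. So there is a non-negative $O(1)$-test function that equals $1$ outside $X_M$ and vanishes where $\ell\geq2/M$. Its integral is $O(M^{-n})$ by Siegel's mean value formula, and the first claim follows from (a). Each lattice in $X_M$ has a basis matrix with entries $O(M^{n-1})$. A grid in these entries gives the second claim.
\end{proof}

We also use the box inequality, which follows from $s$ applications of the Cauchy--Schwarz inequality; see \cite{G} and \cite[Appendix B]{GT}. Let $g,g_1,\ldots,g_s$ be real functions on a product of $s$ finite sets. Suppose that $|g_i|\leq1$ and that $g_i$ does not depend on the $i$th variable. Then
\begin{equation}\label{Eq:Box}
\Big|\E_{\mb h}g(\mb h)g_1(\mb h)\cdots g_s(\mb h)\Big|^{2^s}\leq\E_{\mb h^0,\mb h^1}\prod_{\omega\in\{0,1\}^s}g(\mb h^\omega),\qquad\mb h^\omega=(h_1^{\omega_1},\ldots,h_s^{\omega_s}).
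\end{equation}

We first treat shifts on a single line, averaged over a full period.

\begin{proposition}\label{P:Line}
Let $q,K\geq2$, and let $b_1,\ldots,b_k\in[-K,K]$ be distinct integers. Let $\Phi_1,\ldots,\Phi_k$ be $K$-test functions with $\int_X\Phi_1\,d\mu_0=0$. Then
\[
\E_{\mb p\bmod q}\prod_{j=1}^k\Phi_j\big(L(\mb p+b_j\mb e_1,q)\big)\ll K^{O(1)}q^{-\delta}.
\]
\end{proposition}

\begin{proof}
Call this average $J$. After translating $\mb p$, we may assume that $b_1=0$ and $|b_j|\leq2K$. Put $\phi_j(\mb p)=\Phi_j(L(\mb p,q))$. By \eqref{Eq:Dilation} and the substitution $\mb p\mapsto t^{-1}\mb p$, for each unit $t$ modulo $q$ we have $J=\E_{\mb p}\prod_j\phi_j(\mb p+tb_j\mb e_1)$. Let $\chi_0$ be the indicator function of the units, and let $\varphi$ be Euler's function. Averaging over $t$ gives
\begin{equation}\label{Eq:AP}
\frac{\varphi(q)}qJ=\E_{\mb p,t\bmod q}\phi_1(\mb p)\chi_0(t)\prod_{j=2}^k\phi_j(\mb p+tb_j\mb e_1).
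\end{equation}

Let $\mb c=(1,b_2,\ldots,b_k)$, whose entries are all nonzero. For each $\mb h\in\Z^k$, the substitution
\[
(\mb p,t)\longmapsto\big(\mb p+p_2(\mb c\cdot\mb h)\mb e_1,\ t-p_2(h_2+\cdots+h_k)\big)
\]
fixes $p_2$ and is a bijection of $(\Z/q\Z)^{n+1}$. After making it in \eqref{Eq:AP}, the factor $\chi_0$ does not depend on $h_1$. For $j\geq2$, the factor $\phi_j$ does not depend on $h_j$, because the coefficient of $h_j$ in its argument is $p_2(c_j-b_j)\mb e_1=\mb0$. By \eqref{Eq:Shear}, the first factor becomes $\Phi_1(L(\mb p,q)u^{\mb c\cdot\mb h})$.

Now average over $1\leq h_i\leq H_i$, where $H_i=H^{\lambda^i}$ for $0\leq i\leq k$ and the integers $H,\lambda\geq2$ are chosen below. Applying \eqref{Eq:Box} for each $(\mb p,t)$, and then H\"older's inequality, we get
\begin{equation}\label{Eq:AfterBox}
\Big|\frac{\varphi(q)}qJ\Big|^{2^k}\leq\E_{\mb h^0,\mb h^1}\ \E_{\mb p\bmod q}\Theta_k(L(\mb p,q)),
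\end{equation}
where
\[
\Theta_0=\Phi_1,\qquad\Theta_i(x)=\Theta_{i-1}\big(xu^{c_ih_i^0}\big)\,\Theta_{i-1}\big(xu^{c_ih_i^1}\big).
\]
The function $\Theta_i$ is a product of $2^i$ translates of $\Phi_1$ by matrices $u^h$ with $|h|\ll KH_i$. It is therefore an $O(K^3H_i^2)$-test function. Lemma \ref{L:Inputs}(b) gives
\[
\int_X\Theta_i\,d\mu_0=\Big(\int_X\Theta_{i-1}\,d\mu_0\Big)^2+O\big(K^3H_{i-1}^2(1+|h_i^0-h_i^1|)^{-\delta}\big).
\]
Averaging over $\mb h^0$ and $\mb h^1$, and using $|\Theta_{i-1}|\leq1$, we find that
\[
\E\Big|\int_X\Theta_i\,d\mu_0\Big|\leq\E\Big|\int_X\Theta_{i-1}\,d\mu_0\Big|+O(K^3H_{i-1}^2H_i^{-\delta}).
\]
Choose $\lambda\geq3/\delta$, so that the error is $O(K^3/H)$. Since $\Theta_0$ has integral zero, it follows that $\E|\int_X\Theta_k\,d\mu_0|\ll K^3/H$. By Lemma \ref{L:Inputs}(a), the right side of \eqref{Eq:AfterBox} is then $O(K^3(H^{-1}+H_k^2q^{-\delta}))$. Take $H$ to be a small power of $q$. Since $q/\varphi(q)\ll\log q$, the proposition follows.
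\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Equid}]
We make three reductions.

First, for any fixed $\epsilon>0$, we may assume that $q$ is large and $K\leq q^\epsilon$. Otherwise the trivial bound $2(3Kq)^n$ suffices once $C$ is large.

Second, write $\prod_j\Phi_j-\prod_j\int\Phi_j$ as a telescoping sum of $k$ products, each with a factor $\Phi_j-\int\Phi_j$. After halving this factor and relabeling, we may assume that $\int_X\Phi_1\,d\mu_0=0$. With
\[
G(\mb a)=\prod_{j=1}^k\Phi_j(L(\mb a+\mb b_j)),
\]
our task is then to show that $\sum_{\mb p\in\mcB}G(\mb p,q)\ll K^{O(1)}q^{n-\delta}$.

Third, for any $i$, we may replace $(\mb p,q)$ by $(\mb p,q)+\mb b_i$ and each $\mb b_j$ by $\mb b_j-\mb b_i$. This multiplies $K$ by at most $4$.

We now induct on the number $\nu$ of distinct vectors among $\bar{\mb b}_1,\ldots,\bar{\mb b}_k$. This is the number of lines parallel to $\mb e_1$ that contain a shift. For each $\nu$ we prove the theorem for all $k$.

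\medskip
\noindent\textbf{One line.}
Let $\nu=1$. By the third reduction we may assume that $\bar{\mb b}_j=\mb0$ for all $j$, so that $G(\mb p,q)$ is periodic in $\mb p$ modulo $q$. For any $H\in\N$,
\[
\sum_{\mb p\in\mcB}G(\mb p,q)=\sum_{\mb p\in\mcB}\ \E_{1\leq h\leq H}G(\mb p+3Kh\mb e_1,q)+O\big(KH(Kq)^{n-1}\big).
\]
The box $\mcB$ is covered by $O(K^n)$ periods. By the Cauchy--Schwarz inequality, the sum on the right is
\[
\ll(Kq)^n\Big(\E_{1\leq h,h'\leq H}\ \E_{\mb p\bmod q}G(\mb p+3Kh\mb e_1,q)\,G(\mb p+3Kh'\mb e_1,q)\Big)^{1/2}.
\]
For $h\neq h'$, the inner average involves $2k$ distinct shifts of size at most $4KH$, and Proposition \ref{P:Line} applies. So the expression in parentheses is $O(H^{-1}+(KH)^{O(1)}q^{-\delta})$. Taking $H$ to be a small power of $q$ settles this case.

\medskip
\noindent\textbf{Adding a line.}
Let $\nu\geq2$, and assume the theorem for at most $\nu-1$ lines and any number of shifts. Choose a line that contains a shift but does not contain $\mb b_1$. By the third reduction we may assume that it is the line $\bar{\mb b}=\mb0$. Let
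\[
J_0=\{j:\bar{\mb b}_j=\mb0\},\qquad J_1=\{j:\bar{\mb b}_j\neq\mb0\},
\]
so that $1\in J_1$. Factor $G=G_0G_1$ accordingly. Let $M=\lfloor q^\epsilon\rfloor$, where $\epsilon>0$ is chosen at the end and depends only on $n$ and $k$. By the first reduction we may assume that $K\leq M$. We write $\mb a=(\mb p,q)$.

We first choose, for most $\bar{\mb a}$, a shear that nearly preserves the range of $p_1$ and that moves all the other lines. Call $\mb\xi\in3K\Z^n$ \emph{admissible} if $\mb\xi\cdot\bar{\mb b}_j\neq0$ for all $j\in J_1$. Put
\[
\mb\eta=(1,3K,\ldots,(3K)^{n-2})\in\Z^{n-1},\qquad\theta=\frac{\mb\eta\cdot(p_2,\ldots,p_n)}q.
\]
By Dirichlet's theorem there are integers $v,w$ with $1\leq v\leq M^2$ and $|v\theta-w|\leq M^{-2}$. Let $\mb\xi=3K(v\mb\eta,-w)$. This vector depends only on $\bar{\mb a}$, and for some $C_1=C_1(n)$ it satisfies
\begin{equation}\label{Eq:xi}
\|\mb\xi\|\leq M^{C_1},\qquad|\mb\xi\cdot\bar{\mb a}|=3Kq|v\theta-w|\leq3KqM^{-2}.
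\end{equation}

Suppose that $\mb\xi$ is not admissible. Then some $j\in J_1$ satisfies $v\,\mb\eta\cdot\mb b_j'=wb_{j,n+1}$, where $\mb b_j'=(b_{j,2},\ldots,b_{j,n})$. Since the entries of $\mb b_j'$ lie in $[-K,K]$, the product $\mb\eta\cdot\mb b_j'$ vanishes only if $\mb b_j'=\mb0$. As $\bar{\mb b}_j\neq\mb0$, we must have $b_{j,n+1}\neq0$, and so
\[
\Big|\theta-\frac{\mb\eta\cdot\mb b_j'}{b_{j,n+1}}\Big|\leq M^{-2}.
\]
The first entry of $\mb\eta$ is $1$. For given $p_3,\ldots,p_n$, this leaves $O(q/M^2)$ values of $p_2$. Hence $\mb\xi$ is admissible except for $O((Kq)^n/M)$ points $\mb p\in\mcB$.

For $1\leq m\leq M$, the shear $\sigma_{m\mb\xi}$ fixes $\bar{\mb a}$. By \eqref{Eq:xi}, it translates $p_1$ by an amount that is independent of $p_1$ and of size at most $3Kq/M$. Summing over $p_1$ first, we obtain
\begin{equation}\label{Eq:Averaged}
\sum_{\mb p\in\mcB}G(\mb a)=\sum_{\mb p\in\mcB}\ \E_{1\leq m\leq M}G_0(\sigma_{m\mb\xi}\mb a)\,G_1(\sigma_{m\mb\xi}\mb a)+O\big((Kq)^n/M\big).
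\end{equation}
By \eqref{Eq:Shear}, the two factors are
\begin{align}
G_0(\sigma_{m\mb\xi}\mb a)&=\prod_{j\in J_0}\Phi_j\big(L(\mb a+\mb b_j)u(m\mb\xi)\big),\label{Eq:G0}\\
G_1(\sigma_{m\mb\xi}\mb a)&=\prod_{j\in J_1}\Phi_j\big(L(\mb a+\mb b_j-m(\mb\xi\cdot\bar{\mb b}_j)\mb e_1)u(m\mb\xi)\big).\label{Eq:G1}
\end{align}
Each function $x\mapsto\Phi_j(xu(m\mb\xi))$ is an $M^{O(1)}$-test function with the same integral as $\Phi_j$.

The lattices $L(\mb a+\mb b_j)$ in \eqref{Eq:G0} do not depend on $m$, so \eqref{Eq:G0} produces few different sequences. Indeed, by Lemma \ref{L:Inputs}(c), these lattices all lie in $X_M$, except for $O((Kq)^n/M)$ points $\mb p\in\mcB$. Cover $X_M$ by $M^{O(1)}$ balls, of radius so small that replacing each $L(\mb a+\mb b_j)$ by the center of a ball containing it changes \eqref{Eq:G0} by at most $1/M$, for all $m\leq M$ and $\|\mb\xi\|\leq M^{C_1}$.

Letting $\mb\xi$ and the centers vary, we obtain a set $\mcS$ of pairs $(\mb\xi,c)$, which does not depend on $\mb p$. In each pair, $\mb\xi$ is admissible with $\|\mb\xi\|\leq M^{C_1}$, and $c=(c_1,\ldots,c_M)\in[-1,1]^M$. Moreover, $\#\mcS\leq M^{C_0}$ for a positive integer $C_0=C_0(n,k)$. Put
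\[
Z_{\mb\xi,c}(\mb p)=\E_{1\leq m\leq M}c_mG_1(\sigma_{m\mb\xi}\mb a),\qquad\mcB^*=[-Kq,Kq]^n.
\]
Then \eqref{Eq:Averaged} and H\"older's inequality give, for any $s\in\N$,
\begin{align}
\frac1{(Kq)^n}\Big|\sum_{\mb p\in\mcB}G(\mb a)\Big|&\ll\frac1M+\E_{\mb p\in\mcB^*}\max_{(\mb\xi,c)\in\mcS}|Z_{\mb\xi,c}(\mb p)|\notag\\
&\leq\frac1M+\Big(\sum_{(\mb\xi,c)\in\mcS}\ \E_{\mb p\in\mcB^*}Z_{\mb\xi,c}(\mb p)^{2s}\Big)^{1/(2s)}.\label{Eq:Moment}
\end{align}
We take $s=2C_0$.

It remains to bound the moments in \eqref{Eq:Moment}. Fix $(\mb\xi,c)\in\mcS$. The shifts
\[
\mb b_j-m(\mb\xi\cdot\bar{\mb b}_j)\mb e_1\qquad(j\in J_1,\ 1\leq m\leq M)
\]
that occur in \eqref{Eq:G1} have size $M^{O(1)}$ and lie on $\nu-1$ lines. They are also pairwise distinct. To see this, suppose that $(j,m)$ and $(j',m')$ give the same shift. Then $\bar{\mb b}_j=\bar{\mb b}_{j'}$ and
\[
b_{j,1}-b_{j',1}=(m-m')\,\mb\xi\cdot\bar{\mb b}_j.
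\]
The left side is at most $2K$ in absolute value, while $\mb\xi\cdot\bar{\mb b}_j$ is a nonzero multiple of $3K$. So $m=m'$, and then $j=j'$.

Expand $Z_{\mb\xi,c}^{2s}$ as an average over tuples $(m_1,\ldots,m_{2s})$. The tuples in which no value occurs exactly once take at most $s$ values, so their proportion is $O(M^{-s})$. Consider any other tuple, and combine the factors that have equal $m_i$. The result is a product of $M^{O(1)}$-test functions at no more than $2sk$ distinct shifts, on $\nu-1$ lines. If the value $m$ occurs exactly once, one of these functions is $x\mapsto\Phi_1(xu(m\mb\xi))$, which has integral zero. For small $\epsilon$ the induction hypothesis applies, and shows that the average of the product over $\mcB^*$ is $O(M^{O(1)}q^{-\delta})$.

The sum over $\mcS$ in \eqref{Eq:Moment} is therefore
\[
\ll M^{C_0}\big(M^{-s}+M^{O(1)}q^{-\delta}\big).
\]
The exponents here depend only on $n$ and $k$, and not on $\epsilon$. So we can choose $\epsilon$ small enough that this bound is $O(M^{C_0-s})=O(M^{-s/2})$. Then \eqref{Eq:Moment} yields
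\[
\sum_{\mb p\in\mcB}G(\mb p,q)\ll(Kq)^nM^{-1/4}\ll K^nq^{n-\epsilon/4},
\]
which completes the induction.
\end{proof}

\section{Independence and local averages of Frobenius numbers}\label{Sec:Local}

\subsection{Theorem \ref{T:Indep}}
We first note that $\log\rho$ is Lipschitz on $X$. If $\dist(I,g)=\epsilon$ is small, then $\Sigma g$ lies in a translate of $(1+O(\epsilon))\Sigma$. If $x+t\Sigma=\R^n$, then $xg+t\Sigma g=\R^n$. Hence $\rho(xg)\leq(1+O(\epsilon))\rho(x)$, and the claim follows by symmetry and by subdividing paths.

Let $M$ be a small power of $q$. As before, we may assume that $K\leq M$. Discard the points of $\mcB$ that have a coordinate at most $q/M$; there are $O((Kq)^n/M)$ of them. Divide the remaining points into $M^{O(1)}$ boxes of side at most $q/M^2$, and choose a point $\mb p_0$ in each.

For $\mb p$ in the box of $\mb p_0$, each of the first $n$ coordinates of $(\mb p,q)+\mb b_j$ is $1+O(1/M)$ times the corresponding coordinate of $\mb p_0$. By \eqref{Eq:Kannan},
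\[
\psi_j\big(\log f((\mb p,q)+\mb b_j)\big)=\Phi_j\big(L((\mb p,q)+\mb b_j)\big)+O(K/M),\qquad\Phi_j(x)=\psi_j\big(\log\rho(xm(\mb p_0))\big).
\]
Here $\Phi_j$ is an $M^{O(1)}$-test function with integral $\langle\psi_j\rangle$. Applying Theorem \ref{T:Equid} in each box bounds the left side of \eqref{Eq:Indep} by
\[
O\big(K^{n+1}q^n/M+M^{O(1)}q^{n-\delta}\big).
\]
This proves \eqref{Eq:Indep}.

For \eqref{Eq:Limit}, it is enough to treat a product $\mcD$ of compact intervals in $(0,\infty)$. Then $q\asymp T$ on $T\mcD$, and we can sum \eqref{Eq:Indep} over $q$ with $K$ fixed. This shows that for $\mb a$ uniform in $\N^{n+1}\cap T\mcD$, the vector $(\log f(\mb a+\mb b_j))_{j\leq k}$ converges in distribution to $k$ independent copies of $\log\rho$. Since $\Psi$ is continuous, \eqref{Eq:Limit} follows.\qed

\subsection{Theorem \ref{T:Local}}
We follow the usual deduction of orthogonality to deterministic sequences from Chowla's conjecture \cite{S}. Let $D_\bA(r,T)$ be the expression whose limit is taken in \eqref{Eq:Local}. Since $|g|\leq1$ and $r\leq T$, replacing $\bA$ by a set $\bA'$ as in \eqref{Eq:Det} changes $\limsup_TD_\bA(r,T)$ by at most $2^{n+1}\epsilon$. So we may assume that $\bA$ has zero entropy.

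Fix $r_0\in\N$. The average of a bounded function over a cube of side $r$ differs by $O(r_0/r)$ from the mean of its averages over the cubes of side $r_0$ based at the points of that cube. Therefore
\begin{equation}\label{Eq:Tile}
D_\bA(r,T)\leq2^{n+1}D_\bA(r_0,2T)+O(r_0/r).
\end{equation}
Moreover,
\[
D_\bA(r_0,2T)\leq\E_{\mb a\in[1,2T]^{n+1}}\max_P\Big|\frac1{r_0^{n+1}}\sum_{\mb b\in P}g(\mb a+\mb b)\Big|,
\]
where $P$ runs over the $N_\bA(r_0)$ patterns of $\bA$ in $[0,r_0)^{n+1}$.

By \eqref{Eq:Limit}, the finite family $(g(\mb a+\mb b))_{\mb b\in[0,r_0)^{n+1}}$ converges in distribution as $T\to\infty$. The limiting variables $g_{\mb b}$ have mean zero and are bounded by $1$. Let $B$ be the largest entry of the vectors $\mb b_j$. As $\mb b$ runs through one residue class modulo $B+1$, the sets $\{\mb b+\mb b_1,\ldots,\mb b+\mb b_k\}$ are disjoint, and so the corresponding $g_{\mb b}$ are independent. Applying Hoeffding's inequality in each class, with a union bound over $P$, gives
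\[
\limsup_{T\to\infty}D_\bA(r_0,2T)\ll_B\Big(\frac{\log(2N_\bA(r_0))}{r_0^{n+1}}\Big)^{1/2}.
\]
The right side tends to zero as $r_0\to\infty$. Together with \eqref{Eq:Tile}, this proves \eqref{Eq:Local}.

For the last assertion, rescale so that $\mcD\subseteq[0,1]^{n+1}$, and take $r=\lfloor T^{1/2}\rfloor$. Sum the inner averages in \eqref{Eq:Local} over $\mb a\in T\mcD$. The result differs from $\sum_{\mb c\in\bA\cap T\mcD}g(\mb c)$ by at most the number of integer points within distance $O(r)$ of the boundary of $T\mcD$, which is $o(T^{n+1})$.\qed

\subsection{Corollary \ref{C:1}(b) and (c)}
For (b), apply Theorem \ref{T:Local} to the primitive vectors, with $k=1$ and $\mb b_1=\mb0$. By Markov's inequality, it remains to check that all but $o(T^{n+1})$ of the cubes contain at least $r^{n+1}/2$ primitive vectors. For fixed $y$, the vectors with no common prime factor up to $y$ form a periodic set. Its density exceeds $1/\zeta(3)>3/4$, so it has density at least $3/4$ in every large cube. Its non-primitive members have upper density at most $\sum_{e>y}e^{-(n+1)}$. Markov's inequality and letting $y\to\infty$ give the claim.

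For (c), expand the $l$th moment and combine the factors that have the same $\mb b$. By \eqref{Eq:Indep}, this moment differs by $O(r^{O(1)}q^{-\delta})=o(1)$ from the corresponding moment for independent copies of $\psi(\log\rho)$, where the constants depend on $n$, $l$, and $\psi$. The latter moments converge to those of the normal distribution, which is determined by its moments.\qed

\section{Frobenius numbers of product sets and of primes}\label{Sec:Products}

Fix a Lipschitz function $\psi:\R\to[-1,1]$ with $\langle\psi\rangle=0$. In this section implied constants may depend on $\psi$, but exponents depend only on $n$. We first show that $\psi(\log f)$ is orthogonal to products of functions of fewer variables.

\begin{proposition}\label{P:Bilinear}
Let $\alpha,\beta:\Z^n\to[-1,1]$, where $\alpha$ does not depend on $p_1$ and $\beta$ does not depend on $p_2$. For $2\leq K\leq q/2$,
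\[
\sum_{\mb p\in[1,Kq]^n}\alpha(\mb p)\beta(\mb p)\psi(\log f(\mb p,q))\ll K^{O(1)}q^{n-\delta}.
\]
\end{proposition}

\begin{proof}
Call the sum $W$. Let $g(\mb p)=\psi(\log f(\mb p,q))$ on $[1,Kq]^n$, and $g(\mb p)=0$ elsewhere. Let $H\leq q/2$ be a positive integer, and identify $\mb h\in[1,H]^2$ with $h_1\mb e_1+h_2\mb e_2$. Then
\[
W=\sum_{\mb p\in[-H,Kq]^n}\E_{\mb h}\,(g\alpha\beta)(\mb p+\mb h).
\]
By \eqref{Eq:Box} with $s=2$ and H\"older's inequality,
\[
W^4\ll(Kq)^{3n}\E_{\mb h^0,\mb h^1}\sum_{\mb p\in\Z^n}\prod_{\omega\in\{0,1\}^2}g(\mb p+\mb h^\omega).
\]
The pairs with $h_1^0=h_1^1$ or $h_2^0=h_2^1$ have proportion $O(1/H)$. For any other pair, the four vectors $\mb h^\omega$ are the distinct corners of a rectangle. Translate $\mb p$ so that the corner with the smallest coordinates is $\mb0$. The inner sum then runs over a box in $[1,Kq]^n$, and has the form \eqref{Eq:Indep} with $k=4$ and main term zero. Hence
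\[
W^4\ll(Kq)^{4n}\big(H^{-1}+(KH)^{O(1)}q^{-\delta}\big).
\]
Take $H$ to be a small power of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Product}]
Let $q\leq T\leq Kq$, with $2\leq K\leq q/2$. By M\"obius inversion, the indicator function of the set $\{\mb p\in A_1\times\cdots\times A_n:\gcd(\mb p,q)=1\}$ is
\[
\sum_{e\mid q}\mu(e)\prod_{i=1}^n\mathbf 1[p_i\in A_i,\ e\mid p_i].
\]
Apply Proposition \ref{P:Bilinear} to each term, taking $\beta$ to be the factor with $i=1$ and $\alpha$ to be the product of the others. Since $q$ has $q^{o(1)}$ divisors, there are constants $C_2,\delta_1>0$ such that
\begin{equation}\label{Eq:Oneq}
\sum_{\substack{\mb p\in A_1\times\cdots\times A_n\\ \gcd(\mb p,q)=1}}\psi(\log f(\mb p,q))\ll K^{C_2}q^{n-\delta_1}.
\end{equation}

In case (ii), use \eqref{Eq:Oneq} with $q=T$ and $K=2$. In case (i), let $\epsilon>0$ be small in terms of $C_2$ and $\delta_1$. Use \eqref{Eq:Oneq} with $K=\lceil T^\epsilon\rceil$ for each $q\in A_{n+1}$ with $q\geq T^{1-\epsilon}$. The smaller values of $q$ contribute $O(T^{n+1-\epsilon})$. We obtain $\delta_2>0$, depending only on $n$, such that
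\[
\sum_{\mb a\in\bA_T}\psi(\log f(\mb a))\ll
\begin{cases}T^{n+1-\delta_2}&\text{in case (i)},\\ T^{n-\delta_2}&\text{in case (ii)}.\end{cases}
\]
If the constant $\delta$ of the theorem is less than $\delta_2$, this is $o(\#\bA_T)$. As $\psi$ was arbitrary, the distribution of $f$ on $\bA_T$ converges to that of $\rho$.

Finally, put $c=1/(2n+2)$. If every entry of $\mb a\in\bA_T$ is at least $T^{1-c}$, then
\[
f(\mb a)-\frac{F(\mb a)}{(a_1\cdots a_{n+1})^{1/n}}\ll T^{1-(1-c)(n+1)/n}=T^{-1/(2n)}.
\]
The remaining vectors number $O(T^{n+1-c})$ in case (i) and $O(T^{n-c})$ in case (ii). This is $o(\#\bA_T)$ if we also take $\delta<c$. The theorem now follows from the continuity of $\Psi$.
\end{proof}

To obtain Corollary \ref{C:1}(a), let each $A_i$ be the set of primes up to $T$. All but $O(\pi(T)^n)$ vectors in the product have distinct entries, and these vectors are primitive. Since $\pi(T)\gg T/\log T$, case (i) of Theorem \ref{T:Product} applies.

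\begin{thebibliography}{99}

\bibitem{AGM} G.~Aggarwal, A.~Ghosh, and J.~Marklof, \emph{Fine-scale statistics for $\mathbb Q^n$}, arXiv:2606.09591.

\bibitem{A1} V.~I.~Arnold, \emph{Weak asymptotics for the numbers of solutions of Diophantine problems}, Funct. Anal. Appl. \textbf{33} (1999), 292--293.

\bibitem{A2} V.~I.~Arnold, \emph{Arithmetical turbulence of selfsimilar fluctuations statistics of large Frobenius numbers of additive semigroups of integers}, Mosc. Math. J. \textbf{7} (2007), 173--193.

\bibitem{BG} M.~Bj\"orklund and A.~Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. \textbf{374} (2019), 1371--1437.

\bibitem{BM} V.~Blomer and P.~Michel, \emph{The unipotent mixing conjecture}, J. Anal. Math. \textbf{151} (2023), 25--57.

\bibitem{BS} J.~Bourgain and Ya.~G.~Sinai, \emph{Limit behaviour of large Frobenius numbers}, Russian Math. Surveys \textbf{62} (2007), 713--725.

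\bibitem{COU} L.~Clozel, H.~Oh, and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem{EMSS} M.~Einsiedler, S.~Mozes, N.~Shah, and U.~Shapira, \emph{Equidistribution of primitive rational points on expanding horospheres}, Compos. Math. \textbf{152} (2016), 667--692.

\bibitem{EHL} D.~El-Baz, B.~Huang, and M.~Lee, \emph{Effective joint equidistribution of primitive rational points on expanding horospheres}, J. Eur. Math. Soc. \textbf{25} (2023), 2295--2317.

\bibitem{F} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{G} W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{GT} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

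\bibitem{H} B.~Heersink, \emph{Equidistribution of Farey sequences on horospheres in covers of $\SL(n+1,\Z)\bsl\SL(n+1,\R)$ and applications}, arXiv:1712.03258.

\bibitem{K} R.~Kannan, \emph{Lattice translates of a polytope and the Frobenius problem}, Combinatorica \textbf{12} (1992), 161--177.

\bibitem{KM} D.~Y.~Kleinbock and G.~A.~Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.

\bibitem{L} H.~Li, \emph{Effective limit distribution of the Frobenius numbers}, Compos. Math. \textbf{151} (2015), 898--916.

\bibitem{M} J.~Marklof, \emph{The asymptotic distribution of Frobenius numbers}, Invent. Math. \textbf{181} (2010), 179--207.

\bibitem{S} P.~Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study, 2011.

\bibitem{SSU} V.~Shchur, Ya.~Sinai, and A.~Ustinov, \emph{Limiting distribution of Frobenius numbers for $n=3$}, J. Number Theory \textbf{129} (2009), 2778--2789.

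\bibitem{T} T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem{U} A.~V.~Ustinov, \emph{On the distribution of Frobenius numbers with three arguments}, Izv. Math. \textbf{74} (2010), 1023--1049.

\bibitem{V} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
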